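\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmq}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\colim}{\operatornamewithlimits{colim}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cofib}{\mathrm{cofib}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Ar}{\mathrm{Ar}}
\newcommand{\TwAr}{\mathrm{TwAr}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spaces}{\mathrm{Sps}}
\newcommand{\BiMod}{\mathrm{BiMod}}
\newcommand{\Lace}{\mathrm{Lace}}
\newcommand{\Nil}{\mathrm{Nil}}
\newcommand{\baBar}{\mathrm{Bar}}
\newcommand{\Kth}{\mathrm{K}}
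\newcommand{\Klace}{\mathrm{K}^{\mathrm{lace}}}
\newcommand{\Kcyc}{\mathrm{K}^{\mathrm{cyc}}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\uTHH}{\mathrm{uTHH}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\CatEx}{\mathrm{Cat}^{\mathrm{ex}}}
\newcommand{\CatL}{\mathrm{Cat}^{\mathrm{lace}}}
\newcommand{\Pone}{\mathrm{P}_1}
\newcommand{\Sinf}{\Sigma^{\infty}_+}
\newcommand{\Oinf}{\Omega^{\infty}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Lcal}{\mathcal{L}}

\title[The linear approximation of K-theory]{The linear approximation of algebraic K-theory\\ via the relative S-construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Harpaz, Nikolaus and Saunier that topological Hochschild homology is the first Goodwillie derivative of laced K-theory, for all stable categories and all bimodules, naturally in both. We observe that the cyclic bar construction of a laced category is Waldhausen's relative S-construction of its zero section. An argument in the style of Quillen's Theorem~B then shows that the base component of unstable THH is already a relative K-theory space, and the theorem follows by linearizing. We use no universal property of K-theory and no additivity or trace property of THH.
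\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Trace methods rest on the theorem of Dundas and McCarthy \cite{DM} that stable K-theory is topological Hochschild homology. It was first proved for simplicial rings, and then for connective ring spectra \cite[Theorem 5.3.5.1]{DGM}. Harpaz, Nikolaus and Saunier \cite{HNS} established it for all stable categories and all coefficients. Let us recall their statement.

A \emph{laced category} $(\Ccal,M)$ consists of a small stable category $\Ccal$ and a bimodule $M$, that is, a biexact functor $\Ccal^{\op}\times\Ccal\to\Sp$. We also view $M$ as an exact functor $\Ccal\to\Ind(\Ccal)$, so that $M(Y,X)=\map(Y,MX)$. The category $\CatL$ of laced categories is the cartesian unstraightening of $\Ccal\mapsto\BiMod(\Ccal)$. The pairs $(X\in\Ccal,\ \alpha\colon X\to MX)$ form a stable category $\Lace(\Ccal,M)$, and one sets $\Klace(\Ccal,M):=\Kth(\Lace(\Ccal,M))$. Topological Hochschild homology and its unstable version are the coends
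\[
\THH(\Ccal,M):=\colim_{[X\to Y]\in\TwAr(\Ccal)}M(Y,X),\qquad
\uTHH(\Ccal,M):=\colim_{[X\to Y]\in\TwAr(\Ccal)}\Oinf M(Y,X).
\]
Sending $(X,\alpha)$ to the point $\alpha$ of the term indexed by $\id_X$ defines a map $\Lace^{\simeq}\Rightarrow\uTHH$. Thus $\THH$, like $\Klace$, receives a natural transformation from $\Sinf\Lace^{\simeq}$. A functor $\CatL\to\Sp$ is \emph{tangentially exact} if it is exact on each $\BiMod(\Ccal)$; visibly $\THH$ is so.

\begin{thm}[Stable K-theory is THH, {\cite[\S4.4]{HNS}}]\label{thm:main}
There is a natural transformation $\tr\colon\Klace\Rightarrow\THH$ of functors $\CatL\to\Sp$ under $\Sinf\Lace^{\simeq}$. Any such transformation exhibits $\THH$ as the initial tangentially exact functor under $\Klace$, and exhibits $\THH(\Ccal,-)$ as the exact approximation of $\Kth(\Lace(\Ccal,-))$ for every stable category $\Ccal$.
\end{thm}

The proof in \cite{HNS} compares two universal properties. Starting from \cite{BGT}, it characterizes $\Klace$ by a laced form of additivity. It then characterizes $\THH$ by developing a theory of trace-like functors, and finally shows that additive and trace-like are equivalent conditions on tangentially exact functors.

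Our aim is to replace all three steps by a direct comparison of spaces. To an exact functor $z\colon\Ccal\to\Dcal$, Waldhausen attaches a simplicial space $R_\bullet(z)$ of sequences $e_0\to\dots\to e_n$ in $\Dcal$ whose subquotients are lifted to $\Ccal$. Take for $z$ the \emph{zero section}
\[
z\colon\Ccal\longrightarrow\Lace(\Ccal,M),\qquad X\longmapsto(X,0).
\]
A lacing of $X_0\to\dots\to X_n$ which is trivialized on the subquotients is the same as a map $X_n\to MX_0$. So $R_\bullet(z)$ is the cyclic bar construction, and its realization is $\uTHH(\Ccal,M)$. On the other hand, as soon as the image of $z$ generates $\Dcal$, the space $|R_\bullet(z)|$ is the relative K-theory space of $z$, with no need for a further S-construction or a group completion. Writing $\Nil(\Ccal,M)\subseteq\Lace(\Ccal,M)$ for the full stable subcategory generated by the zero section, we get an unstable form of the theorem.

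\begin{thm}\label{thm:nil}
For every laced category $(\Ccal,M)$, the component of the zero object in $\uTHH(\Ccal,M)$ is naturally equivalent to
$\Oinf\cofib[\Kth(\Ccal)\to\Kth(\Nil(\Ccal,M))]$.
\end{thm}

Exact approximation does not distinguish $\Nil$ from $\Lace$, and it turns $\Sinf\uTHH$ into $\THH$. Both facts are formal, and Theorem~\ref{thm:main} follows. In particular, the trace map is an output of the proof.

Let us place this among earlier work. Besides \cite{DM} and \cite{HNS}, there is the approach of Schw\"anzl, Staffeldt and Waldhausen \cite{SSW}, and there are categorical treatments by Nikolaus \cite{Nik}, Raskin \cite[Theorem 3.10.1]{Ras} and Ramzi \cite{Ram}, which go through the cyclic invariance of traces. The closest precedent for our method is in classical K-theory. The relative S-construction is from \cite[\S1.5]{Wal}, and Theorem~\ref{thm:fibre} below is a stable analogue of Grayson's fibration theorem for dominant functors of exact categories \cite{Gra}. Its proof, which combines Theorem~B with cancellation in an H-space, adapts the method of \cite{GG,Gra}. The description of $\uTHH$ by a bar construction (Lemma~\ref{lmm:bar}, see also \cite{Hau}) and the linearization of $\Sinf\uTHH$ appear in \cite[\S\S4.1, 4.3]{HNS}; we include their short proofs. To our knowledge, Proposition~\ref{prop:zero}, Theorem~\ref{thm:nil} and this route to Theorem~\ref{thm:main} are new. We do not revisit the other results of \cite{HNS}.

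\subsection{Conventions}
Category means $\infty$-category. We write $\Spaces$ and $\Sp$ for spaces and spectra, $\Map$ and $\map$ for mapping spaces and spectra, and $N_\bullet\Acal=\Map([\bullet],\Acal)$ for the nerve of a category, which is a simplicial space. Twisted arrows are oriented so that $N_n\TwAr(\Ccal)=\Map([n]\star[n]^{\op},\Ccal)$.

For $\Dcal$ stable, $S_n\Dcal$ is the \emph{space} of diagrams $x\colon\Ar[n]\to\Dcal$ in which $x_{ii}\simeq0$ and all sequences $x_{ij}\to x_{ik}\to x_{jk}$ are exact. As in \cite{HNS}, $\Kth$ is connective K-theory. All we use about it is the natural equivalence
\[
\Oinf\Sigma\Kth(\Dcal)\simeq|S_\bullet\Dcal|,
\]
under which the canonical map $\Dcal^\simeq\to\Oinf\Kth(\Dcal)$ comes from the $1$-simplices. This is the definition of $\Kth$ if one deloops using direct sums, and is \cite[Proposition 1.5.3]{Wal} if one deloops by iterating $S_\bullet$.

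We use freely that colimits of spaces are stable under base change and satisfy \emph{descent} \cite[\S6.1.3]{HTT}: if all the naturality squares of a map of simplicial spaces $Y_\bullet\to X_\bullet$ are cartesian, then $Y_0\simeq X_0\times_{|X_\bullet|}|Y_\bullet|$.

\section{The relative S-construction}

This section concerns an arbitrary exact functor $z\colon\Ccal\to\Dcal$ of small stable categories. We write $\Kth(z):=\cofib[\Kth(\Ccal)\to\Kth(\Dcal)]$.

\subsection{The comparison map}

A point of $S_n\Dcal$ amounts to its first row $x_{01}\to\dots\to x_{0n}$. Hence $N_n\Dcal\simeq S_{[0]\star[n]}\Dcal$, and restriction to $[n]$ gives a simplicial map $N_\bullet\Dcal\to S_\bullet\Dcal$. It sends $e_0\to\dots\to e_n$ to the diagram of subquotients $e_j/e_i$.

\begin{defi}
The \emph{relative S-construction} of $z$ is the simplicial space $R_\bullet(z):=N_\bullet\Dcal\times_{S_\bullet\Dcal}S_\bullet\Ccal$. We write $R(z)$ for its realization.
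\end{defi}

By construction there is a commutative square
\begin{equation}\label{eq:square}
\begin{tikzcd}
R(z)\ar[r]\ar[d] & {|S_\bullet\Ccal|}\ar[d,"z"]\\
{|N_\bullet\Dcal|}\ar[r] & {|S_\bullet\Dcal|}.
\end{tikzcd}
\end{equation}
The space $|N_\bullet\Dcal|$ is contractible because $\Dcal$ has a zero object, and the fibre of the right vertical map is $\Oinf\Kth(z)$. We obtain a map, natural in $z$,
\[
\theta_z\colon R(z)\longrightarrow\Oinf\Kth(z).
\]

\begin{rmq}\label{rmq:vertices}
For the functor $0\to\Dcal$, the relative S-construction is constant at $\Dcal^\simeq$. The edges $0\to e$, which contract $\Dcal^\simeq$ inside $|N_\bullet\Dcal|$, map to the loops $e\in S_1\Dcal$, so in this case $\theta$ is the canonical map $\Dcal^\simeq\to\Oinf\Kth(\Dcal)$. By naturality, the restriction of any $\theta_z$ to the space of vertices $R_0(z)=\Dcal^\simeq$ is the composite $\Dcal^\simeq\to\Oinf\Kth(\Dcal)\to\Oinf\Kth(z)$, naturally in $z$.
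\end{rmq}

\subsection{Stably surjective functors}

Call $z$ \emph{stably surjective} if no proper full stable subcategory of $\Dcal$ contains its image.

\begin{thm}\label{thm:fibre}
If $z$ is stably surjective, then $\theta_z\colon R(z)\to\Oinf\Kth(z)$ is an equivalence.
\end{thm}

The role of the comma categories in Quillen's Theorem~B is played by the spaces
\[
R^d(z):=|N_\bullet(\Dcal_{d/})\times_{S_\bullet\Dcal}S_\bullet\Ccal|,\qquad d\in\Dcal.
\]
Note that $R^0(z)=R(z)$. The same formula makes sense for any category $\Acal$ over $\Dcal$ in place of $\Dcal_{d/}$, and it defines a functor of the diagram $\Acal\to\Dcal\leftarrow\Ccal$ which preserves finite products. Finite products exist in $\Dcal_{d/}$, $\Dcal$ and $\Ccal$, and both functors preserve them, so they make $R^d(z)$ an H-space. We write its operation as $+$. Forgetting the map from $d$, and equipping an object with the zero map from $d$, define maps
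\[
r\colon R^d(z)\to R(z),\qquad \sigma\colon R(z)\to R^d(z),\qquad r\sigma\simeq\id.
\]

\begin{lmm}\label{lmm:cancel}
If $z$ is stably surjective, then $R^d(z)$ is connected and $\sigma$ is an equivalence, for every $d\in\Dcal$.
\end{lmm}

\begin{proof}
Consider the objects $e\in\Dcal$ which admit a filtration $0=f_0\to\dots\to f_m=e$ with every $f_k/f_{k-1}$ in the essential image of $z$. They include the image of $z$ and are closed under shifts and extensions, so they exhaust $\Dcal$. Given a vertex $d\to e$ of $R^d(z)$, such a filtration yields maps
\[
e=e/f_0\longrightarrow e/f_1\longrightarrow\dots\longrightarrow e/f_m=0
\]
under $d$. Their cofibres $\Sigma(f_k/f_{k-1})$ lie in the essential image of $z$, so they lift to a path of edges from $d\to e$ to $d\to0$. Thus $R^d(z)$ is connected.

The self-maps $\id+\id$ and $\id+\sigma r$ of $R^d(z)$ are induced by two endomorphisms of the diagram $\Dcal_{d/}\to\Dcal\leftarrow\Ccal$. Both are the doubling functor $x\mapsto x\oplus x$ on $\Ccal$ and on $\Dcal$. They send $g\colon d\to e$ to
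\[
(g,g)\colon d\to e\oplus e\qquad\text{and}\qquad(g,0)\colon d\to e\oplus e
\]
respectively. The matrix $\left(\begin{smallmatrix}1&0\\-1&1\end{smallmatrix}\right)$ defines an automorphism of the doubling functor of any stable category, compatibly with exact functors, and it carries $(g,g)$ to $(g,0)$ naturally in $g$. The two endomorphisms of the diagram are therefore equivalent, so
\[
\id+\id\simeq\id+\sigma r.
\]
For a connected H-space, $(a,b)\mapsto(a,a+b)$ is an equivalence. We may thus cancel the first summand, and get $\id\simeq\sigma r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fibre}]
We must show that \eqref{eq:square} is cartesian. Consider the bisimplicial space
\[
W_{p,q}(z):=S_{[p]\star[q]}\Dcal\times_{S_q\Dcal}S_q\Ccal,
\]
with its projections to $S_p\Dcal$ and to $S_q\Ccal$. We have $W_{0,\bullet}(z)=R_\bullet(z)$. For fixed $q$, the augmented simplicial space $S_{[\bullet]\star[q]}\Dcal\to S_q\Dcal$ has extra degeneracies, and hence so does its base change $W_{\bullet,q}(z)\to S_q\Ccal$. The second projection is therefore an equivalence $|W(z)|\simeq|S_\bullet\Ccal|$.

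We claim that the first projection $|W_{p,\bullet}(z)|\to S_p\Dcal$, a map of simplicial spaces in $p$, has cartesian naturality squares. By pasting, it suffices to treat the vertices $i\colon[0]\to[p]$. Fix $x\in S_p\Dcal$ and put $d=x_{0p}$. To extend $x$ to $[p]\star[q]$ is to continue its first row by a sequence $d\to e_0\to\dots\to e_q$. So the fibre over $x$ is $R^d(z)$, and we must show that the map
\[
v_i\colon R^d(z)\longrightarrow R(z),\qquad e_\bullet\longmapsto e_\bullet/x_{0i}
\]
induced by the vertex $i$ is an equivalence. The extension given by $\sigma(e_\bullet)$ is the direct sum of $x$ continued by zeros and of the zero diagram continued by $e_\bullet$. Hence $v_i\sigma$ is the translation $e_\bullet\mapsto\Sigma x_{0i}\oplus e_\bullet$ of the H-space $R(z)$, which is homotopic to the identity since $R(z)$ is connected. As $\sigma$ is an equivalence by Lemma~\ref{lmm:cancel}, so is $v_i$.

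By descent, $R(z)$ is the fibre of the first projection $|W(z)|\to|S_\bullet\Dcal|$. The same holds for $\id_\Dcal$ in place of $z$, so the left square in
\[
\begin{tikzcd}
R(z)\ar[r]\ar[d] & {|W(z)|}\ar[r,"\simeq"]\ar[d] & {|S_\bullet\Ccal|}\ar[d]\\
R(\id_\Dcal)\ar[r] & {|W(\id_\Dcal)|}\ar[r,"\simeq"] & {|S_\bullet\Dcal|}
\end{tikzcd}
\]
is cartesian. The marked equivalences are the second projections, and the outer rectangle is \eqref{eq:square}.
\end{proof}

\section{Laced categories and unstable topological Hochschild homology}

We now compute the relative S-construction of the zero section. Fix a laced category $(\Ccal,M)$. By definition, $\Lcal:=\Lace(\Ccal,M)$ is the pullback of $\Ar(\Ind\Ccal)\to\Ind\Ccal\times\Ind\Ccal$ along $X\mapsto(X,MX)$. The forgetful functor $u\colon\Lcal\to\Ccal$ is exact and conservative. The zero section $z\colon\Ccal=\Lace(\Ccal,0)\to\Lcal$ is induced by $0\to M$, and $uz=\id$.

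For two diagrams $X,Y\colon I\to\Ccal$ we write
\[
M_I(Y,X):=\map_{\Fun(I,\Ind\Ccal)}(Y,MX)\simeq\int_{i\in I}M(Y_i,X_i).
\]
By the definition of $\Lcal$, the space of lifts of $X$ along $u$ is $\Oinf M_I(X,X)$, and the lift $zX$ is its zero element.

\subsection{The cyclic bar construction}

\begin{defi}
The \emph{cyclic bar construction} $\baBar_\bullet(\Ccal,M)$ is the simplicial space over $N_\bullet\Ccal$ whose fibre over $X\colon[n]\to\Ccal$ is
\[
\lim_{(j,i)\in[n]^{\op}\times[n]}\Oinf M(X_j,X_i),
\]
with simplicial operators acting by restriction.
\end{defi}

Since $(n,0)$ is initial, this fibre is $\Oinf M(X_n,X_0)$; writing it as a limit makes its functoriality plain. Note that $\baBar_0(\Ccal,M)=\Lcal^\simeq$.

\begin{lmm}\label{lmm:bar}
There is an equivalence $|\baBar_\bullet(\Ccal,M)|\simeq\uTHH(\Ccal,M)$ under $\Lcal^\simeq$, natural in $(\Ccal,M)\in\CatL$.
\end{lmm}

\begin{proof}
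For a simplicial space $Y$, let $Y^e_n:=Y_{[n]\star[n]^{\op}}$ be its edgewise subdivision. Restriction to $[n]$ induces an equivalence $|Y^e|\to|Y|$, since both sides preserve colimits in $Y$ and are contractible when $Y$ is a simplex.

Let $\Ecal\to\TwAr(\Ccal)$ be the left fibration classified by $[X\to Y]\mapsto\Oinf M(Y,X)$, so that $\uTHH(\Ccal,M)=|N_\bullet\Ecal|$. Write $I=[n]\star[n]^{\op}=\{0<\dots<n<\bar n<\dots<\bar0\}$. The fibre of $N_n\Ecal\to N_n\TwAr(\Ccal)$ over $X\colon I\to\Ccal$ is $\lim_{k\in[n]}\Oinf M(X_{\bar k},X_k)$. Restriction along the functor
\[
[n]\longrightarrow I^{\op}\times I,\qquad k\longmapsto(\bar k,k)
\]
thus defines a natural map $\baBar^e_\bullet(\Ccal,M)\to N_\bullet\Ecal$. It is an equivalence because this functor preserves the initial object. Finally, the vertex $(\id_X,\alpha)$ of $\Ecal$ corresponds to the degenerate edge on $(X,\alpha)\in\baBar_0(\Ccal,M)$, which restricts back to $(X,\alpha)$. This gives the compatibility with $\Lcal^\simeq$.
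\end{proof}

\subsection{The relative S-construction of the zero section}

\begin{prop}\label{prop:zero}
For the zero section $z\colon\Ccal\to\Lace(\Ccal,M)$, there is an equivalence of simplicial spaces
\[
R_\bullet(z)\simeq\baBar_\bullet(\Ccal,M),
\]
natural in $(\Ccal,M)\in\CatL$, which is the identity of $\Lcal^\simeq$ in degree $0$. Consequently $R(z)\simeq\uTHH(\Ccal,M)$, naturally and under $\Lcal^\simeq$.
\end{prop}

\begin{proof}
The functor $u$ induces a map $R_\bullet(z)\to R_\bullet(\id_\Ccal)=N_\bullet\Ccal$, and we compute its fibre over $X\colon[n]\to\Ccal$. Put $J=\Ar[n]$, with source and target functors $s,t\colon J\to[n]$. Let
\[
X^s\longrightarrow X^t\xrightarrow{\ \pi\ }X^c
\]
be the exact sequence in $\Fun(J,\Ccal)$ whose value at $(i\le j)$ is $X_i\to X_j\to X_j/X_i$. Since $u$ is exact and conservative, every lift of $X^c$ to $\Lcal$ lies in $S_n\Lcal$. The fibre we want is therefore the fibre over $0$ of the map $\kappa$ which sends a lift of $X$ to the induced lift of $X^c$. A lift of $X$ induces a lift of the morphism $\pi$ as well, which says that the square
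\[
\begin{tikzcd}
{\Oinf M_{[n]}(X,X)}\ar[r,"\kappa"]\ar[d,"t^*"'] & {\Oinf M_J(X^c,X^c)}\ar[d,"\pi^*"]\\
{\Oinf M_J(X^t,X^t)}\ar[r,"\pi_*"] & {\Oinf M_J(X^t,X^c)}
\end{tikzcd}
\]
commutes.

The functors $s$ and $t$ have left adjoints $k\mapsto(k\le k)$ and $k\mapsto(0\le k)$. For any $Z\colon J\to\Ccal$, restriction along these adjoints thus gives equivalences
\[
M_J(X^s,Z)\simeq M_{[n]}\bigl(X,(Z_{kk})_k\bigr),\qquad
M_J(X^t,Z)\simeq M_{[n]}\bigl(X,(Z_{0k})_k\bigr).
\]
The first formula shows that $M_J(X^s,X^c)=0$, so $\pi^*$ is an equivalence. The second, for $Z=X^t$, shows that $t^*$ is an equivalence. Hence the fibre of $\kappa$ is the fibre of $\pi_*$, which is $\Oinf M_J(X^t,X^s)$ because $M$ is exact.

Restriction along $t^{\op}\times s$ gives a map
\begin{equation}\label{eq:restriction}
\lim_{(j,i)\in[n]^{\op}\times[n]}M(X_j,X_i)\longrightarrow\int_{(i\le j)\in J}M(X_j,X_i)=M_J(X^t,X^s).
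\end{equation}
For $Z=X^s$ the diagram $(Z_{0k})_k$ is constant at $X_0$, so by the second formula, evaluation at $(0\le n)$ identifies the target of \eqref{eq:restriction} with $M(X_n,X_0)$. The composite of \eqref{eq:restriction} with this evaluation is evaluation at the initial object $(n,0)$. Thus \eqref{eq:restriction} is an equivalence.

The exact sequence, the square and the map \eqref{eq:restriction} are natural in $[n]$, $X$ and $(\Ccal,M)$; the adjoints and evaluations only served to check that these natural maps are invertible. We have therefore produced a natural equivalence of simplicial spaces over $N_\bullet\Ccal$. For $n=0$ we have $X^s=X^t=X$ and $X^c=0$, and the equivalence is the identity. The last assertion follows from Lemma~\ref{lmm:bar}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nil}]
Let $z'\colon\Ccal\to\Nil(\Ccal,M)$ be the corestriction of $z$. Then $R_\bullet(z')$ consists of the simplices of $R_\bullet(z)$ all of whose vertices lie in $\Nil(\Ccal,M)$. If one vertex of a simplex lies there then all do, since the subquotients lie in the image of $z$. So $R(z')$ is a union of components of $R(z)\simeq\uTHH(\Ccal,M)$. As $z'$ is stably surjective, $R(z')$ is connected by Lemma~\ref{lmm:cancel} and equivalent to $\Oinf\Kth(z')$ by Theorem~\ref{thm:fibre}.
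\end{proof}

\section{The linear approximation of laced K-theory}

It remains to linearize in the bimodule variable.

\subsection{Exact approximations}

For $F\colon\BiMod(\Ccal)\to\Sp$, write $\overline F(M):=\cofib[F(0)\to F(M)]$. By \cite[Theorem 6.1.1.10 and Example 6.1.1.28]{HA}, the initial exact functor under $F$ is
\[
\Pone F(M)=\colim_n\Omega^n\overline F(\Sigma^nM),
\]
where the transition maps come from the pushout squares defining the suspension. We call a transformation a \emph{$\Pone$-equivalence} if $\Pone$ inverts it. Such transformations are closed under colimits, as $\Pone$ is a left adjoint.

Restriction of bimodules is exact, so the zero bimodule and the suspension square are natural in $(\Ccal,M)\in\CatL$. The same formula thus defines an endofunctor $\Pone$ of $\Fun(\CatL,\Sp)$, with a transformation $\eta\colon\id\Rightarrow\Pone$. Checking on each $\BiMod(\Ccal)$, we see that $\Pone F$ is tangentially exact, that $\eta_F$ is invertible when $F$ is tangentially exact, and that $\Pone(\eta_F)$ is always invertible. By \cite[Proposition 5.2.7.4]{HTT}, $\Pone F$ is then the initial tangentially exact functor under $F$.

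Now let $V\colon\BiMod(\Ccal)\to\Spaces$ be a functor with $V(0)\simeq*$, so that $V$ is canonically pointed. The suspension squares make the spaces $V(\Sigma^nM)$ into a prespectrum. Its associated spectrum is $\colim_n\Omega^n\Sigma^\infty V(\Sigma^nM)=\Pone(\Sinf V)(M)$, and hence
\begin{equation}\label{eq:homotopy}
\pi_k\Pone(\Sinf V)(M)\cong\colim_n\pi_{k+n}V(\Sigma^nM).
\end{equation}

\begin{lmm}\label{lmm:counit}
If $F\colon\BiMod(\Ccal)\to\Sp$ satisfies $F(0)\simeq0$, then the counit $\Sinf\Oinf F\Rightarrow F$ is a $\Pone$-equivalence.
\end{lmm}

\begin{proof}
By \eqref{eq:homotopy} and the triangle identity, the map induced on $\pi_k\Pone$ is the identity of $\colim_n\pi_{k+n}F(\Sigma^nM)$.
\end{proof}

In the next lemma, we regard $\Nil(\Ccal,M)$ and $\Lace(\Ccal,M)$ as stable categories under $\Ccal$ via the zero section.

\begin{lmm}\label{lmm:nil}
Let $\Phi\colon\CatEx_{\Ccal/}\to\Spaces$ be a functor with $\Phi(\Ccal)\simeq*$. Then
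\[
\Sinf\Phi(\Nil(\Ccal,-))\Longrightarrow\Sinf\Phi(\Lace(\Ccal,-))
\]
is a $\Pone$-equivalence.
\end{lmm}

\begin{proof}
The functor $\Lace(\Ccal,-)$ carries the suspension square of $M$ to a square
\[
\begin{tikzcd}
{\Lace(\Ccal,M)}\ar[r,"u"]\ar[d,"u"'] & \Ccal\ar[d,"z"]\\
\Ccal\ar[r,"z"] & {\Lace(\Ccal,\Sigma M)}.
\end{tikzcd}
\]
The subcategory $\Nil(\Ccal,\Sigma M)$ is full and contains the image of $z$. So this square, together with its commutativity homotopy, factors through a square with $\Nil(\Ccal,\Sigma M)$ in the last corner. Restricting the first corner of the new square to $\Nil(\Ccal,M)$ gives the suspension square for $\Nil(\Ccal,-)$. Applying $\Phi$, we obtain a diagonal making both triangles commute in
\[
\begin{tikzcd}
{\Phi(\Nil(\Ccal,M))}\ar[r]\ar[d] & {\Omega\Phi(\Nil(\Ccal,\Sigma M))}\ar[d]\\
{\Phi(\Lace(\Ccal,M))}\ar[r]\ar[ur,dashed] & {\Omega\Phi(\Lace(\Ccal,\Sigma M))}.
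\end{tikzcd}
\]
This applies to every $\Sigma^nM$, so the induced map on the colimits in \eqref{eq:homotopy} is an isomorphism.
\end{proof}

\subsection{The trace map and the main theorem}

Write $\Kcyc(\Ccal,M):=\Kth(z)$ for the relative K-theory of the zero section. By Proposition~\ref{prop:zero}, the maps $\theta_z$ form a natural transformation $\theta\colon\uTHH\Rightarrow\Oinf\Kcyc$ on $\CatL$. By Remark~\ref{rmq:vertices}, its adjoint $b$ fits in a commutative diagram of functors $\CatL\to\Sp$
\begin{equation}\label{eq:zigzag}
\begin{tikzcd}
 & \Sinf\Lace^{\simeq}\ar[r]\ar[d]\ar[dl] & \Klace\ar[d,"c"]\\
\THH & \Sinf\uTHH\ar[l,"a"]\ar[r,"b"'] & \Kcyc.
\end{tikzcd}
\end{equation}

\begin{prop}\label{prop:zigzag}
The transformations $a$, $b$ and $c$ are $\Pone$-equivalences.
\end{prop}

\begin{proof}
We may fix $\Ccal$. The map $c$ is the map $F\Rightarrow\overline F$ for $F=\Klace(\Ccal,-)$. The map $a$ is the colimit over $\TwAr(\Ccal)$ of the counits $\Sinf\Oinf M(Y,X)\to M(Y,X)$, each of which is a $\Pone$-equivalence in $M$ by Lemma~\ref{lmm:counit}.

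For $b$, it suffices by Lemma~\ref{lmm:counit} to treat $\Sinf\theta$. Both $z\mapsto R(z)$ and $z\mapsto\Oinf\Kth(z)$ take $\id_\Ccal$ to a point, so Lemma~\ref{lmm:nil} allows us to replace the zero section by $z'\colon\Ccal\to\Nil(\Ccal,M)$ in the source and target of $\theta$. But $\theta_{z'}$ is an equivalence by Theorem~\ref{thm:fibre}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply $\Pone$ to \eqref{eq:zigzag}. Since $\THH$ is tangentially exact, Proposition~\ref{prop:zigzag} yields a transformation
\[
\tr\colon\Klace\Longrightarrow\Pone\Klace\simeq\Pone\Kcyc\simeq\Pone\Sinf\uTHH\simeq\THH
\]
under $\Sinf\Lace^\simeq$. By construction it has both of the stated universal properties.

The trace map of \cite{HNS} is defined as the essentially unique transformation under $\Sinf\Lace^\simeq$, so it agrees with $\tr$. To be independent of that uniqueness statement, we check directly that any transformation $\tr'\colon\Klace\Rightarrow\THH$ under $\Sinf\Lace^\simeq$ is a $\Pone$-equivalence. By the above, $\tr'\simeq\varphi\circ\tr$ for an endomorphism $\varphi$ of $\THH$ under $\Sinf\Lace^\simeq$, and we must show that $\varphi$ is invertible.

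Fix $\Ccal$ and $B\in\Ccal$. On the fibre of $\Lace(\Ccal,M)^\simeq$ over $B$, the canonical map to $\THH$ is the composite
\[
\Sinf\Oinf M(B,B)\longrightarrow M(B,B)\xrightarrow{\ \iota_B\ }\THH(\Ccal,M),
\]
where $\iota_B$ is the structure map of the coend. Lemma~\ref{lmm:counit} then gives $\varphi\circ\iota_B\simeq\iota_B$. For $A\in\Ccal$, consider the bimodule $M_{A,B}(Y,X)=\map(Y,A)\otimes\map(B,X)$. The composite
\[
\map(B,A)\xrightarrow{\ -\otimes\id_B\ }M_{A,B}(B,B)\xrightarrow{\ \iota_B\ }\THH(\Ccal,M_{A,B})
\]
is an equivalence, because mapping it into a spectrum $E$ gives the Yoneda equivalence at $B$ for the exact functor $\map(\map(-,A),E)$. Hence $\varphi$ is homotopic to the identity on $\THH(\Ccal,M_{A,B})$. The bimodules $M_{A,B}$ corepresent the evaluations $M\mapsto M(A,B)$, so they generate $\BiMod(\Ccal)$ under colimits. Since $\THH(\Ccal,-)$ preserves colimits, $\varphi$ is an equivalence.
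\end{proof}

\end{document}
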